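\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{crl}{Corollary}
\newtheorem{st}{Statement}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\D{{\mathcal D}}

\title{Odd Double Lines and Sliceness of Free Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Manturov's theorem that a free knot with
non-zero invariant $L$ is not slice. The invariant is a signed count of
odd chords, and two checkerboard colourings of a spanning disc show that
its double lines join these chords in pairs of opposite signs. No Morse
theory is needed. The same proof covers $2$-atomic cobordisms of any
genus.
\end{abstract}

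\section{Introduction}

A closed curve on a surface is {\em slice} if it bounds a singular disc in
an oriented $3$-manifold bounded by that surface. Carter \cite{Ca} found
the first non-slice curves, and Turaev \cite{Tu} developed the subject
further. Their obstructions use intersection numbers on the surface.

If one forgets the surface and remembers only the order in which the curve
visits its crossings, one obtains a {\em free knot}. Sliceness still makes
sense, with an abstract singular disc, but the intersection numbers are
lost. Using {\em parity} \cite{Par}, Manturov \cite{Ma} constructed an
integer invariant $L$ of free knots and proved that it vanishes on slice
ones.

The proof in \cite{Ma} cuts the disc along the levels of a Morse function.
The invariant is extended to the links that appear as sections, it is
followed through Reidemeister moves, births, deaths and saddles, and the
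conclusion is drawn from the fact that the Reeb graph is a tree. A further
argument treats certain cobordisms of higher genus. The same scheme is used
in \cite{MN} for a related invariant of knots in the solid torus. The
sliceness criterion of Fedoseev and Manturov \cite{FM} has a different
proof, but it concerns diagrams with no even chords, for which $L$ is
always zero.

The aim of this paper is to prove Manturov's theorem without taking
sections. Each odd chord has a weight $\pm1$, and $L$ is twice the absolute
value of the total weight. The double line that starts at an odd chord ends
at another odd chord, and we show that these two chords have opposite
weights. The reason is that the weight is a product of three signs which
are defined all along the line, and exactly two of them change at each
triple point. We take only definitions from \cite{Ma}.

The paper is organized as follows. After recalling free knots and the
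Gaussian parity, we express $L$ through weights in Section~\ref{inv}.
Section~\ref{cob} describes spanning surfaces and their colourings, and
Section~\ref{par} defines the parity of double lines. The main theorem is
proved in Section~\ref{main}. In Section~\ref{high} we apply the same proof
to other surfaces, and we close with two questions.

\subsection{Sources of the ideas}

Pairing crossings along the double lines of a disc is Carter's idea of a
{\em filamentation} \cite{Ca}; see also \cite{HK,FM}. The parity of double
lines and the properties listed in Lemma~\ref{parity} are due to Manturov
\cite{Ma} and are studied further in \cite{FM2}; we derive them afresh
from a colouring. A checkerboard colouring already occurs in \cite{Ma},
where it fixes the sign of the invariant on sections of higher genus
cobordisms. Nikonov \cite[Remark 7]{Ni} observed that $L$ is proportional
to the difference between the sizes of two classes of odd chords, and
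Lemma~\ref{weights} is an explicit formula of this kind. The step that
appears to be new is the extension of the weight to a sign that is constant
along an odd double line.

\subsection{Free knots}

A {\em chord diagram} $K$ is a circle $S$ with $2n$ distinct points, the
{\em ends}, split into $n$ pairs, the {\em chords}. Identifying the two
ends of each chord gives a {\em framed $4$-graph}, also denoted by $K$. Its
vertices are the chords, and two half-edges at a vertex are {\em opposite}
if they come from the two sides of the same end. A {\em free knot} is a
class of such diagrams modulo the three Reidemeister moves: adding or
removing a loop, adding or removing a bigon, and passing a branch over the
crossing of two other branches.

\subsection{The Gaussian parity}

Two chords are {\em linked} if their ends alternate on $S$. A chord is
{\em even} or {\em odd} according to the number of chords linked with it.
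An odd chord $c$ is of the {\em first type} if the number of even chords
linked with it is even, and of the {\em second type} otherwise. We write
$\tau(c)=1$ in the first case and $\tau(c)=-1$ in the second.

Orient $S$, choose a base point $X$ which is not an end, and number the
ends $p_1,\dots,p_{2n}$ starting from $X$. Let $c=p_ip_j$ with $i<j$.
Another chord is linked with $c$ precisely when exactly one of its ends
lies between $p_i$ and $p_j$. There are $j-i-1$ ends between them, so
\begin{equation}\label{odd}
c=p_ip_j \mbox{ is odd}\quad\Longleftrightarrow\quad i\equiv j \pmod 2 .
\end{equation}

\section{The invariant $L$ and the weights of odd chords}\label{inv}

We recall the definition from \cite{Ma}. Let
$$G=\langle a,b,b'\mid a^2=b^2=b'^2=e,\ ab=b'a\rangle .$$
The vertices of the Cayley graph of $G$ are the points
$(x,y)\in\{0,1\}\times\Z$, with $e=(0,0)$. Right multiplication by $a$
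replaces $x$ by $1-x$; right multiplication by $b$ adds $(-1)^{x+y}$ to
$y$, and right multiplication by $b'$ subtracts $(-1)^{x+y}$ from $y$.

Replace each of $p_1,\dots,p_{2n}$ by $a$, $b$ or $b'$, according as its
chord is even, odd of the first type, or odd of the second type. The
resulting word contains $a$ an even number of times, so it represents a
point $(0,l)$. Put $l(K)=l$ and $L(K)=|l|$.

\begin{dfn}
The {\em weight} of an odd chord $c=p_ip_j$ is
$w(c)=(-1)^{i-1}\tau(c)$. By (\ref{odd}), either end of $c$ gives the same
value.
\end{dfn}

\begin{lm}\label{weights}
$\displaystyle l(K)=2\sum_{c\ \mathrm{odd}}w(c)$.
\end{lm}

\begin{proof}
Every letter changes the parity of $x+y$, so $(-1)^{x+y}=(-1)^{k-1}$ just
before the $k$-th letter is read. Hence each end of an odd chord $c$ adds
$w(c)$ to $y$. The ends of even chords add nothing.
\end{proof}

Moving $X$ past an end, or reversing the orientation of $S$, changes the
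parity of every index and hence the sign of every weight. So $L(K)$ depends
on the diagram only. It is also unchanged by Reidemeister moves; this fact
from \cite{Ma} is recovered in Statement~\ref{conc} below.

\begin{ex}\label{example}
Take the diagram whose ends belong, in order, to the chords
$$1,\,2,\,3,\,4,\,3,\,1,\,5,\,2,\,5,\,4 .$$
Only chord $1$ is even. Chords $3$ and $5$ are of the first type and occupy
odd places, while chords $2$ and $4$ are of the second type and occupy even
places. All four weights equal $1$, so $L=8$.
\end{ex}

\section{Spanning surfaces and their colourings}\label{cob}

We use the definition of \cite{Ma}, with the generic singularities written
out.

\begin{dfn}
A {\em spanning surface} for a diagram $K$ is a compact connected oriented
surface $\D$ with boundary $S$, together with a map $g$ of $\D$ onto a
$2$-complex containing $K$. The map $g$ extends the gluing $S\to K$ and is
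one-to-one except for the following singularities.
\begin{enumerate}
\item {\em Double points}, where two sheets meet along an arc, like two
coordinate planes in $\R^3$. The only multiple points on $K$ are its
vertices; there two half-sheets meet along an arc transversal to the
boundary.
\item Finitely many interior {\em triple points}, where three sheets meet
like the three coordinate planes. We call the three arcs of double points
through a triple point its {\em axes}.
\item Finitely many interior {\em cusps}, where an arc of $\D$ is folded at
a point and its two halves are identified, as in the map
$(s,t)\mapsto(s,st,t^2)$.
\end{enumerate}
A free knot is {\em slice} if it has a diagram with a spanning disc.
\end{dfn}

Continuing the arcs of double points straight through the triple points, we
obtain the {\em double lines}. A double line is either closed or has two
endpoints, each of which is a cusp or a vertex of $K$. Every vertex of $K$
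is the endpoint of exactly one line. Locally a double line has two
{\em lifts} to $\D$. All the lifts together form a graph $\Psi\subset\D$,
which meets $S$ at $p_1,\dots,p_{2n}$.

Let $\Theta\subset\Psi$ be the union of the lifts of some family of double
lines. A {\em colouring for $\Theta$} is a locally constant function
$\varphi:\D\setminus\Theta\to\{\pm1\}$ with opposite values on the two
sides of every edge of $\Theta$. We normalize it by $\varphi(X)=1$.

{\em If $\D$ is a disc, a colouring always exists.} Indeed, every interior
vertex of $\Theta$ has valency $2$ or $4$, so the parity of the number of
points in which a generic loop meets $\Theta$ does not change under
homotopy, and is therefore even. Thus we may put $\varphi(z)=(-1)^m$, where
$m$ is the number of points in which a generic path from $X$ to $z$ meets
$\Theta$.

Choose a direction on a double line of the family, and direct its lifts
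accordingly. At a double point of the line, let $\varphi_1$ and $\varphi_2$
be the values of $\varphi$ immediately to the {\em left} of the two lifts.
Orient $\D$ so that it lies to the left of $S$. Three rules follow directly
from the definitions.

\begin{enumerate}
\item[(R)] Reversing the direction changes the signs of both $\varphi_1$
and $\varphi_2$.
\item[(T)] As we move along the line, $\varphi_1$ and $\varphi_2$ can
change only at triple points. There the two lifts cross lifts of the two
other axes, one axis each. The sign $\varphi_i$ changes if and only if the
axis crossed by the $i$-th lift belongs to the family.
\item[(B)] A lift entering $\D$ at $p_k$ has on its left the arc of $S$
preceding $p_k$. The value of $\varphi$ there is $(-1)^m$, where $m$ is the
number of points of $\Theta$ among $p_1,\dots,p_{k-1}$.
\end{enumerate}

\section{Parity of double lines}\label{par}

Let $\D$ be a spanning disc, and let $\alpha$ be the colouring for the
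whole of $\Psi$. By (R), the product $\alpha_1\alpha_2$ does not depend on
the direction of a double line. By (T), both factors change at every triple
point, so the product is constant along the line.

\begin{dfn}
A double line is {\em odd} if $\alpha_1=\alpha_2$, and {\em even} if
$\alpha_1=-\alpha_2$.
\end{dfn}

\begin{lm}\label{parity}
\begin{enumerate}
\item[(a)] A double line ending at a vertex of $K$ has the parity of the
corresponding chord.
\item[(b)] A double line ending at a cusp is even.
\item[(c)] At a triple point, either none or two of the three axes are odd.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Direct the line away from the vertex $p_ip_j$. By (B),
$\alpha_1=(-1)^{i-1}$ and $\alpha_2=(-1)^{j-1}$. Now apply (\ref{odd}).

(b) The two lifts approach the preimage of the cusp along one arc from
opposite directions, so the left side of one is the right side of the
other.

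(c) Choose one half of each axis and direct it away from the triple point.
Each of the three sheets contains two of these half-axes. The quadrant
between them lies to the left of one and to the right of the other, so the
two left values of $\alpha$ in this sheet are opposite. The product of all
six left values is therefore $(-1)^3=-1$. Grouping the same six factors by
axes, we get $-1$ from each even axis and $1$ from each odd one. Hence the
number of even axes is $1$ or $3$.
\end{proof}

\section{Sliceness of Free Knots. The Main Theorem}\label{main}

\begin{thm}[Main Theorem, Manturov \cite{Ma}]\label{mthm}
A slice free knot has $L=0$. More precisely, the odd double lines of a
spanning disc for a diagram $K$ join the odd chords of $K$ in pairs of
opposite weights.
\end{thm}

\begin{proof}
Let $\Psi_{odd}$ be the union of the lifts of the odd double lines, and let
$\beta$ be the colouring for $\Psi_{odd}$. On a directed odd line put
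$$\omega=\alpha_1\beta_1\beta_2 .$$
Since $\alpha_1=\alpha_2$, this does not depend on the numbering of the
lifts.

{\em The sign $\omega$ is constant along the line.} At a triple point
$\alpha_1$ changes. By Lemma~\ref{parity}(c), exactly one of the two other
axes is odd, so by (T) exactly one of $\beta_1,\beta_2$ changes. Thus
$\omega$ is preserved.

{\em If the line is directed away from an odd chord $c$, then
$\omega=w(c)$.} Let $c=p_ip_j$ with $i<j$. By (B) we have
$\alpha_1=(-1)^{i-1}$. By (B) and Lemma~\ref{parity}(a) we have
$\beta_1\beta_2=(-1)^m$, where $m$ is the number of ends of odd chords in
the list $p_i,\dots,p_{j-1}$. By (\ref{odd}) this list has even length, so
$m$ is congruent modulo $2$ to the number of ends of even chords in it, and
hence to the number of even chords linked with $c$. Thus
$\beta_1\beta_2=\tau(c)$ and $\omega=w(c)$.

Now follow the double line that starts at an odd chord $c$. By
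Lemma~\ref{parity}(a,b), it is odd and ends at another odd chord $c'$.
Directed from $c$ to $c'$, it has $\omega=w(c)$; directed from $c'$ to $c$,
it has $\omega=w(c')$. By (R), reversing the direction changes all three
factors of $\omega$. Hence $w(c')=-w(c)$. The weights cancel in pairs, and
$l(K)=0$ by Lemma~\ref{weights}.
\end{proof}

For instance, the free knot of Example~\ref{example} is not slice.

\begin{crl}[\cite{Ma}]
A generic closed curve on a closed oriented surface is not slice if its
underlying free knot has $L\ne0$.
\end{crl}

Indeed, a singular disc in a $3$-manifold, put in general position, is a
spanning disc for the chord diagram of its boundary.

\section{Cobordisms of Higher Genus}\label{high}

We used the assumption that $\D$ is a disc only to obtain the colourings
$\alpha$ and $\beta$. On any spanning surface, a colouring for $\Theta$
exists if and only if $[\Theta]=0$ in $H_1(\D,\partial\D;\Z_2)$: the
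regions of one colour form a relative $2$-chain with boundary $\Theta$, and
conversely.

Following \cite{Ma}, call a spanning surface {\em atomic} if $[\Psi]=0$.
Then $\alpha$ exists and the parity of double lines is defined. The surface
is {\em $2$-atomic} if, moreover, the lifts of the even lines satisfy
$[\Psi_{even}]=0$.

\begin{rk}
In \cite{Ma}, the parity of a double line is the parity of the number of
points in which $\Psi$ meets a generic path running from the left side of
one lift to the right side of the other. Such a path joins the colours
$\alpha_1$ and $-\alpha_2$, so the two definitions agree.
\end{rk}

\begin{thm}[\cite{Ma}]
A diagram with a $2$-atomic spanning surface of any genus has $L=0$.
\end{thm}

\begin{proof}
We have $[\Psi_{odd}]=[\Psi]+[\Psi_{even}]=0$. So both $\alpha$ and $\beta$
exist, and the proofs of Lemma~\ref{parity} and Theorem~\ref{mthm} apply
unchanged.
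\end{proof}

The same argument shows that $L$ is well defined on free knots. Call two
diagrams {\em cobordant} if their disjoint union is spanned by an annulus
with the singularities listed in Section~\ref{cob}.

\begin{st}\label{conc}
Cobordant diagrams $K$ and $K'$ have $L(K)=L(K')$. In particular, $L$ is
invariant under Reidemeister moves.
\end{st}

\begin{proof}
Every loop in the annulus is homotopic to a power of the boundary circle of
$K$. So a colouring for $\Theta$ exists as soon as $\Theta$ has an even
number of ends on this circle. Each chord has two ends, so this holds for
$\Psi$ and then, by Lemma~\ref{parity}(a), for $\Psi_{odd}$.

Give both circles the boundary orientation. The only change from the case
of a disc is that $\alpha$ and $\beta$ need not equal $1$ at the base point
of $K'$. The sign of $\alpha$ there does not affect $\alpha_1\alpha_2$, and
the sign of $\beta$ does not affect $\beta_1\beta_2$. Hence
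Lemma~\ref{parity} still holds, and an odd line directed away from a chord
$c$ of $K'$ has $\omega=\varepsilon w(c)$, where $\varepsilon$ is the value
of $\alpha$ at that base point. Summing $\omega$ over the two endpoints of
all non-closed odd lines gives $l(K)+\varepsilon\, l(K')=0$.

Finally, a Reidemeister move sweeps out such an annulus. Apart from double
points, it has one cusp for the first move, no singularities for the
second, and one triple point for the third.
\end{proof}

\section{Further Directions}

Theorem~\ref{mthm} produces a pairing of the odd chords, and $L$ records
only that a pairing with opposite weights exists. When all chords are odd,
sliceness is equivalent to the existence of a pairing without intersections
\cite{FM}. Which further conditions does the pairing satisfy when even
chords are present?

The argument gives no information about spanning surfaces for which one of
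the two colourings fails to exist. Can the failure of the weights to cancel
be described in terms of the classes $[\Psi]$ and $[\Psi_{odd}]$?

\end{document}
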